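\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Problem}[Th]{Problem}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wM}{\widehat M}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qedbox}{\hfill$\Box$\medskip}
\newcommand{\heading}[1]{\medskip\noindent\underline{\em #1}\medskip}

\title{Extension of Lipschitz Functions from Subspaces of Spaces of
Pointwise Homogeneous Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Brudnyi and Yu.~Brudnyi proved that Banach-valued Lipschitz functions on a
space with a doubling measure extend linearly to every larger metric space.
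They asked whether this remains true for subspaces of spaces of pointwise
homogeneous type. We prove that it does. The norm of the extension is
$O((1+C)(1+C+\log D))$, where $D$ and $C$ are the doubling and consistency
constants; their theorem is the case $C=0$. The quadratic growth in $C$ is
optimal. The hypothesis is also necessary: it describes exactly the metric
spaces all of whose subspaces admit such extensions with a common bound.
\end{abstract}

\section{Formulation of the Main Results}

Throughout, $M^o$ is a nonempty subspace of a metric space $(M,d)$ and $X$ is a
real Banach space. We write $Lip(M,X)$ for the space of Lipschitz maps
$f:M\to X$ and $L(f)$ for the least Lipschitz constant of $f$. By a
{\em simultaneous extension} we mean a linear map
$E:Lip(M^o,X)\to Lip(M,X)$ such that $Ef=f$ on $M^o$ and $L(Ef)\le A\,L(f)$ for
some constant $A$. The least such $A$ is denoted by $\|E\|$.

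\medskip\noindent\underline{\em Convention.}
The symbol $B_R(m)$ stands for an open ball, $|\cdot|_p$ for the $\ell_p$-norm,
and $c,c'$ for positive numerical constants. Each Borel measure is assumed to be
concentrated on a separable set. For the measures below this is automatic in
separable spaces, and in all spaces of density less than the first real-valued
measurable cardinal [MS].
\medskip

The following class of spaces is taken from [BB1], [BB2].

\begin{Def}\label{d1}
A metric space $\wM$ is of pointwise homogeneous type with constants $D\ge1$ and
$C\ge0$ if it carries Borel measures $\mu_m$, $m\in\wM$, such that for all
$m,m'\in\wM$ and $R>0$
\begin{gather}
0<\mu_m(B_{2R}(m))\le D\,\mu_m(B_R(m))<\infty,\label{doub}\\
|\mu_m-\mu_{m'}|(B_R(m))\le C\,\frac{d(m,m')}{R}\,\mu_m(B_R(m)).\label{cons}
\end{gather}
\end{Def}

A space with a doubling measure $\mu$, that is, a space of homogeneous type,
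corresponds to $\mu_m\equiv\mu$ and $C=0$. Our first result is

\begin{Th}\label{t1}
Let $M$ be any metric space, and let $M^o\subset M$ be isometric to a subspace of
a space of pointwise homogeneous type with constants $D$ and $C$. Then there is a
simultaneous extension $E:Lip(M^o,X)\to Lip(M,X)$ with
\begin{equation}\label{main}
\|E\|\le c\,(1+C)(1+C+\log_2D).
\end{equation}
The range of $Ef$ lies in the closed convex hull of the range of $f$.
\end{Th}

The next theorem shows that the hypothesis cannot be weakened. It uses

\begin{Def}\label{d2}
Let $\sigma\ge1$. A metric space $U$ is $\sigma$-decomposable if for every $R>0$
there is a family $p=(p_\omega)_{\omega\in\Omega}$ of nonnegative functions on
$U$ such that $\sum_\omega p_\omega=1$, $\diam\{p_\omega>0\}\le R$ for all
$\omega$, and
$$|p(u)-p(u')|_1\le\sigma\,d(u,u')/R,\qquad u,u'\in U.$$
\end{Def}

\begin{Th}\label{t2}
For a metric space $U$ the following conditions are equivalent.
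\begin{itemize}
\item[(a)] $U$ is isometric to a subspace of a space of pointwise homogeneous
type.
\item[(b)] There is $\Lambda$ such that, whenever $M^o\subset M$ is isometric to
a subspace of $U$ and $X$ is a Banach space, there is a simultaneous extension
$Lip(M^o,X)\to Lip(M,X)$ of norm at most $\Lambda$.
\item[(c)] There is $\lambda\ge1$ such that every $1$-Lipschitz map from a subset
of $U$ into a Banach space has a $\lambda$-Lipschitz extension to $U$.
\item[(d)] $U$ is $\sigma$-decomposable for some $\sigma$.
\end{itemize}
If $U$ is separable, they are also equivalent to
\begin{itemize}
\item[(e)] There is $\lambda\ge1$ such that every finite $N\subset U$ admits a
simultaneous extension $Lip(N,\R)\to Lip(U,\R)$ of norm at most $\lambda$.
\end{itemize}
Quantitatively, (c), or (e) in the separable case, gives (d) with
$\sigma\le c\lambda^2$. Condition (d) gives (a) with $D=4$, $C=4\sigma+12$, and
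it gives (b) with
\begin{equation}\label{sig}
\Lambda\le c\,\sigma^2.
\end{equation}
\end{Th}

Spaces satisfying (b) are called {\em universal} in [BB2]. Thus the extension
property inside $U$ already implies the extension property into every ambient
space. Finally, the exponent $2$ in (\ref{main}) and (\ref{sig}) is exact.

\begin{Th}\label{t3}
For every $t\ge1$ there are a metric space $M$ and a finite subspace $M^o$ with
the following properties.
\begin{itemize}
\item[(i)] $M^o$ is $t$-decomposable, and it is isometric to a subspace of a
space of pointwise homogeneous type with constants $D=4$ and $C=t$.
\item[(ii)] Some $1$-Lipschitz map of $M^o$ into a finite-dimensional normed
space has no extension to $M$ with Lipschitz constant less than $ct^2$.
Moreover, every simultaneous extension $Lip(M^o,\R)\to Lip(M,\R)$ has norm at
least $ct^2$.
\end{itemize}
\end{Th}

In particular, (\ref{main}) has the optimal order whenever $D\ge4$ and
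$C\ge\log_2D$.

We now compare these statements with earlier work. First, for $C=0$
Theorem~\ref{t1} is the main theorem of A.~Brudnyi and Yu.~Brudnyi
[BB3, Theorem~1.2], which is equivalent to the theorem of Lee and Naor on
doubling spaces [LN, Theorem~1.6]. For general $C$ it gives an affirmative answer
to [BB3, Problem~1.3]. The answer was known for finite products of Gromov
hyperbolic spaces of bounded geometry [BB2]. It was also known when the ambient
space $M$ is the space of pointwise homogeneous type itself, with the bound
$c(1+C)(1+\log_2D)$; see [BB1] and [BB2, Theorem~1.14, Remark~1.15]. By
Theorem~\ref{t3} that bound is false for arbitrary $M$.

Second, for a finite space the least $\sigma$ in Definition~\ref{d2} is, within a
factor of $2$, the separation modulus for random partitions; see [N] for its
history. Lee and Naor [LN] proved that {\em separating} random partitions give
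extensions inside the space, and that {\em padded} random partitions give
extensions into arbitrary ambient spaces. Finite Nagata dimension is another
sufficient condition for universality; see [LS] and, for explicit constants,
[Ba]. The implication (d)$\Rightarrow$(b) shows that separating partitions
suffice for both problems. In the language of random partitions, the padding
modulus is at most a constant times the square of the separation modulus
(Remark~\ref{pad}).

The implication (c)$\Rightarrow$(d) with $\sigma\le c\lambda^2$ is not claimed as
new. It is announced, for the separation modulus, in [GN] as part of forthcoming
work, due to our knowledge to Braverman and Naor. We include a short proof to
keep the paper self-contained. The implication (d)$\Rightarrow$(c) is the result
of [LN] just mentioned. The new assertions are Theorems~\ref{t1} and~\ref{t3} and
the implications from (d) to (a) and (b).

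Third, we do not improve the order of growth in $D$ when $C=0$. The counting
measure on an $n$-point space has $D\le n$, so the examples of Naor and Rabani
[NR] give the lower bound $c\sqrt{\log D}$. The following question is left open.

\begin{Problem}
For $C=0$, can $\log_2D$ in (\ref{main}) be replaced by $\sqrt{\log_2D}$?
\end{Problem}

\section{Proof of Theorem \ref{t1}}

Let $\wM$ be as in Definition~\ref{d1}, and identify $M^o$ with a subspace of
$\wM$. No measure is attached to a point of $M\setminus M^o$, and borrowing one
from a nearby point of $M^o$ produces jumps. To avoid this we replace the measures
$\mu_m$ by smaller ones, whose total mass remains under control after taking
suprema over balls. Put
$$\ell:=1+2\ln D,\qquad K:=2560\,(1+C)(\ell+C).$$
The theorem will be reduced to the following statement, which does not involve
$M$.

\begin{Prop}\label{p1}
For every $h>0$ there is a family $a=(a_\omega)_{\omega\in\Omega}$ of nonnegative
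functions on $\wM$ such that $\diam\{a_\omega>0\}\le Kh$ for all $\omega$ and
\begin{equation}\label{dom}
0<|a^*(m)|_1\le12\,|a(m)|_1<\infty,\qquad m\in\wM,
\end{equation}
where $a^*_\omega(m):=\sup\{a_\omega(m'):d(m,m')\le h\}$.
\end{Prop}

We shall repeatedly use the inequality
\begin{equation}\label{norm}
\left\|\frac{v}{\|v\|}-\frac{v'}{\|v'\|}\right\|\le\frac{2\|v-v'\|}{\|v\|},
\end{equation}
valid for nonzero vectors of any normed space. Measures are normed by total
variation.

\heading{Auxiliary results}

For $R>0$ and $t\ge0$ set
$$
\chi_R(t):=\bigl(e^{-\ell(t/R-1)_+}-e^{-\ell}\bigr)_+,\qquad
\psi_R(t):=e^{-\ell(t/R-1)_+}\,{\bf 1}_{[0,3R)}(t),
$$
and let
$$Z_R(m):=\int\chi_R(d(m,z))\,d\mu_m(z).$$
The function $\chi_R$ is nonincreasing, is at least $1-1/e$ on $[0,R]$, and
vanishes on $[2R,\infty)$. Hence
\begin{equation}\label{Z}
(1-1/e)\,\mu_m(B_R(m))\le Z_R(m)<\infty.
\end{equation}

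\begin{Lm}\label{l1}
If $|t-t'|\le R/\ell$, then
\begin{equation}\label{w1}
\chi_R(t')\le e\,\psi_R(t),\qquad
|\chi_R(t)-\chi_R(t')|\le\frac{e\ell}{R}\,\psi_R(t)\,|t-t'|.
\end{equation}
For all $m,m'\in\wM$,
\begin{gather}
\int\psi_R(d(m,z))\,d\mu_m(z)\le2Z_R(m),\label{w2}\\
\int\psi_R(d(m,z))\,d|\mu_m-\mu_{m'}|(z)\le2C\,\frac{d(m,m')}{R}\,Z_R(m).
\label{w3}
\end{gather}
\end{Lm}

\noindent{\bf Proof.}
If $t\ge3R$, then $t'\ge2R$ and all terms in (\ref{w1}) vanish. If $t<3R$, then
$e^{-\ell(s/R-1)_+}\le e\,\psi_R(t)$ for all $s$ between $t$ and $t'$, and
(\ref{w1}) follows.

Next, $\psi_R\le\chi_R+e^{-\ell}{\bf 1}_{[0,3R)}$, while by (\ref{doub}) and
(\ref{Z})
$$
e^{-\ell}\mu_m(B_{3R}(m))\le e^{-\ell}D^2\mu_m(B_R(m))
=e^{-1}\mu_m(B_R(m))\le Z_R(m).
$$
This gives (\ref{w2}).

Finally, $\psi_R$ is nonincreasing, right-continuous, constant on $[0,R]$ and zero
on $[3R,\infty)$. Therefore $\psi_R(t)=\int{\bf 1}_{\{t<\rho\}}\,d\nu(\rho)$ for a
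positive measure $\nu$ on $[R,3R]$. Write (\ref{cons}) for the radius $\rho$,
replace $1/\rho$ by $1/R$, and integrate with respect to $\nu$. Together with
(\ref{w2}) this gives (\ref{w3}). \qedbox

Now fix $h>0$. Put $r:=11(\ell+C)h$ and define probability measures
$$d\pi_m(z):=\frac{\chi_r(d(m,z))}{Z_r(m)}\,d\mu_m(z).$$
Note that $\pi_m$ is concentrated on $B_{2r}(m)$.

\begin{Lm}\label{l2}
If $d(m,m')\le h$, then $\|\pi_m-\pi_{m'}\|\le1$.
\end{Lm}

\noindent{\bf Proof.}
Let $\chi:=\chi_r(d(m,\cdot))$ and $\chi':=\chi_r(d(m',\cdot))$. Since
$h\le r/\ell$, Lemma~\ref{l1} yields
$$
\|\chi\mu_m-\chi'\mu_{m'}\|\le\int|\chi-\chi'|\,d\mu_m
+\int\chi'\,d|\mu_m-\mu_{m'}|\le2e(\ell+C)\frac hr\,Z_r(m).
$$
By (\ref{norm}), $\|\pi_m-\pi_{m'}\|\le4e/11<1$. \qedbox

We next discretize the measures. Well-order a cover $\{B_\omega\}$ of $\wM$ by
open balls of radius $h/2$, and set
$Q_\omega:=B_\omega\setminus\bigcup_{\eta<\omega}B_\eta$. After discarding empty
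sets we have a Borel partition $\{Q_\omega\}_{\omega\in\Omega}$ with
$\diam Q_\omega\le h$. A separable set meets only countably many $Q_\omega$,
because a well-ordered increasing chain of its relatively open subsets has only
countably many strict increases. Hence each $\mu_m$ is the sum of its restrictions
to the sets $Q_\omega$.

Choose points $z_\omega\in Q_\omega$ and define
$$
u_\omega(m):=\mu_m(Q_\omega),\qquad
G_\omega(m):=\sum_{\eta\in\Omega}\pi_m(Q_\eta)\,|u_\omega(z_\eta)-u_\omega(m)|.
$$
Observe that
\begin{equation}\label{rad}
\pi_m(Q_\eta)>0\quad\Longrightarrow\quad d(m,z_\eta)\le2r+h\le23(\ell+C)h.
\end{equation}
In particular, $G_\omega(m)$ is finite by (\ref{cons}).

The key point is that $G_\omega$ controls the oscillation of $u_\omega$ for each
$\omega$ separately. The inequality has the form of Haj\l asz's pointwise
definition of a gradient [H].

\begin{Lm}\label{l3}
If $d(m,m')\le h$, then for every $\omega$
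$$|u_\omega(m)-u_\omega(m')|\le2G_\omega(m)+2G_\omega(m').$$
\end{Lm}

\noindent{\bf Proof.}
Let $\gamma_\eta:=\min\{\pi_m(Q_\eta),\pi_{m'}(Q_\eta)\}$. By Lemma~\ref{l2},
$\sum_\eta\gamma_\eta\ge1/2$. Multiply the inequality
$$
|u_\omega(m)-u_\omega(m')|\le|u_\omega(z_\eta)-u_\omega(m)|
+|u_\omega(z_\eta)-u_\omega(m')|
$$
by $\gamma_\eta$ and sum over $\eta$. \qedbox

\noindent{\bf Proof of Proposition \ref{p1}.}
We use a second, larger radius $R:=512(1+C)(\ell+C)h$. Set
$$
w_\omega(m):=\chi_R(d(m,Q_\omega)),\qquad
a_\omega:=w_\omega\cdot(u_\omega-2G_\omega)_+.
$$
If $a_\omega(m)>0$, then $d(m,Q_\omega)<2R$. Thus
$\diam\{a_\omega>0\}\le4R+h\le Kh$.

Fix $m$, and write $Z:=Z_R(m)$ and
$w^*_\omega:=\sup\{w_\omega(m'):d(m,m')\le h\}$. If $z\in Q_\omega$ and
$d(m,m')\le h$, then $|d(m',Q_\omega)-d(m,z)|\le2h\le R/\ell$. So by (\ref{w1})
$$
\chi_R(d(m,z))\le w_\omega(m)\le w^*_\omega\le e\,\psi_R(d(m,z)),
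\qquad z\in Q_\omega.
$$
Integrating over $Q_\omega$, summing, and using (\ref{w2}), we get
\begin{equation}\label{s1}
Z\le\sum_\omega w_\omega(m)u_\omega(m)\le\sum_\omega w^*_\omega u_\omega(m)
\le2eZ.
\end{equation}
In the same way (\ref{w3}) gives, for every $\eta$,
$$
\sum_\omega w^*_\omega\,|u_\omega(z_\eta)-u_\omega(m)|
\le2eC\,\frac{d(m,z_\eta)}{R}\,Z.
$$
Average this with the weights $\pi_m(Q_\eta)$ and apply (\ref{rad}):
\begin{equation}\label{s2}
\sum_\omega w^*_\omega G_\omega(m)\le\frac{46e}{512}\,Z\le\frac Z4.
\end{equation}
It follows from (\ref{s1}) and (\ref{s2}) that $|a(m)|_1\ge Z/2>0$.

On the other hand, if $d(m,m')\le h$, then by Lemma~\ref{l3}
$$u_\omega(m')-2G_\omega(m')\le u_\omega(m)+2G_\omega(m).$$
Consequently $a^*_\omega(m)\le w^*_\omega\,(u_\omega(m)+2G_\omega(m))$, and
$$|a^*(m)|_1\le(2e+1/2)Z\le6Z\le12\,|a(m)|_1.$$
Since $a\le a^*$, this proves (\ref{dom}). \qedbox

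\heading{Extension operator}

From now on we work in $M$ and use only the restrictions of the functions
$a_\omega$ to $M^o$. Let $\delta(x):=d(x,M^o)$ and
$M_h:=\{x\in M:\delta(x)<h/4\}$.

\begin{Lm}\label{l4}
For every $h>0$ there are probability measures $\nu^h_x$, $x\in M_h$, each
concentrated on a countable subset of $\{s\in M^o:d(x,s)\le2Kh\}$, such that
$$\|\nu^h_x-\nu^h_y\|\le96\,d(x,y)/h,\qquad x,y\in M_h.$$
\end{Lm}

\noindent{\bf Proof.}
Take the family of Proposition~\ref{p1} and discard the functions that vanish on
$M^o$. For each remaining $\omega$ choose $s_\omega\in M^o$ with
$a_\omega(s_\omega)>0$. Let $\theta(t):=\min\{1,(2-4t/h)_+\}$ and
$$
g_\omega(x):=\sup_{s'\in M^o}a_\omega(s')\,\theta(d(x,s')),\qquad x\in M_h.
$$

Let $x,y\in M_h$ and $d(x,y)\le h/4$. Pick $s\in M^o$ with $d(x,s)<h/4$. Every
$s'$ that contributes to $g_\omega(x)$ or to $g_\omega(y)$ satisfies $d(s,s')<h$.
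Since $\theta(d(x,s))=1$ and $L(\theta)=4/h$, we obtain
$$
a_\omega(s)\le g_\omega(x)\le a^*_\omega(s),\qquad
|g_\omega(x)-g_\omega(y)|\le\frac4h\,a^*_\omega(s)\,d(x,y).
$$
By (\ref{dom}), $0<|g(x)|_1<\infty$ and
$|g(x)-g(y)|_1\le48\,|g(x)|_1\,d(x,y)/h$.

Let $\nu^h_x$ be the sum of the masses $g_\omega(x)/|g(x)|_1$ placed at the points
$s_\omega$. For $d(x,y)\le h/4$ the required estimate follows from (\ref{norm}),
and for $d(x,y)>h/4$ it is trivial. Lastly, $g_\omega(x)>0$ implies
$d(x,s_\omega)\le h/2+Kh\le2Kh$. \qedbox

It remains to join the scales. This is the Whitney-type procedure of [JLS] and
[LN]. For $j\in\Z$ let $\tau_j$ be the continuous function that vanishes outside
$(2^{j-4},2^{j-2})$, equals $1$ at $2^{j-3}$, and is linear on the two intervals in
between. Then $\sum_j\tau_j=1$ on $(0,\infty)$ and $L(\tau_j)=16\cdot2^{-j}$. For
$\delta(x)>0$ put
$$
\nu_x:=\sum_{j\in\Z}\tau_j(\delta(x))\,\nu^{2^j}_x,\qquad
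(Ef)(x):=\int f\,d\nu_x.
$$
Only indices with $4\delta(x)<2^j<16\delta(x)$ occur. Hence $\nu_x$ is well
defined and is concentrated within distance $32K\delta(x)$ of $x$, and the integral
is an absolutely convergent series. On the closure of $M^o$ define $Ef$ as the
continuous extension of $f$. The operator $E$ is linear, extends $f$, and has the
convex hull property.

Let $L(f)\le1$, and let $x,y\in M$ with $\delta(y)\le\delta(x)$. We distinguish two
cases.

If $\delta(x)\le2d(x,y)$, then
$$
\|(Ef)(x)-(Ef)(y)\|\le d(x,y)+32K(\delta(x)+\delta(y))\le(1+128K)\,d(x,y).
$$

If $\delta(x)>2d(x,y)$, then $\delta(y)>\delta(x)/2$. So every index $j$ occurring
in $\nu_x$ or $\nu_y$ satisfies $2^j>2\delta(x)$. Its contribution to
$\|\nu_x-\nu_y\|$ is at most
$$
|\tau_j(\delta(x))-\tau_j(\delta(y))|+96\cdot2^{-j}d(x,y)
\le112\cdot2^{-j}d(x,y);
$$
the second term is needed only if $j$ occurs in both measures. Summing over $j$
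gives $\|\nu_x-\nu_y\|\le112\,d(x,y)/\delta(x)$. Both measures are concentrated
within distance $33K\delta(x)$ of $x$. Taking a point $s\in M^o$ within that
distance of $x$, we get
$$
\|(Ef)(x)-(Ef)(y)\|=\left\|\int(f-f(s))\,d(\nu_x-\nu_y)\right\|
\le66\cdot112\,K\,d(x,y).
$$

Thus $\|E\|\le10^4K$, which proves (\ref{main}). \qedbox

\section{Proof of Theorem \ref{t2}}

Theorem~\ref{t1} gives (a)$\Rightarrow$(b), and (b) clearly implies (c) and (e).
The remaining implications are the three lemmas below. Estimate (\ref{sig})
follows from Lemma~\ref{l5} and (\ref{main}).

\begin{Lm}\label{l5}
If $U$ is $\sigma$-decomposable, then $U\times\R$ with the maximum metric is of
pointwise homogeneous type with constants $D=4$ and $C=4\sigma+12$.
\end{Lm}

\noindent{\bf Proof.}
Apply Definition~\ref{d2} with $R=2^j$, $j\in\Z$, and place the mass
$p_\omega(u)$ at a fixed point of $\{p_\omega>0\}$. This yields countably supported
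probability measures $\pi^j_u$ on $U$, concentrated within distance $2^j$ of $u$,
with $\|\pi^j_u-\pi^j_{u'}\|\le\sigma2^{-j}d(u,u')$.

Let $\varphi_j:\R\to\R$ be the continuous function that vanishes outside
$(2^j,2^{j+2})$, equals $2^{j+1}$ at $2^{j+1}$, and is linear on the two intervals
in between. On $[2^i,2^{i+1}]$ the only nonzero functions are
$\varphi_i(s)=2(s-2^i)$ and $\varphi_{i-1}(s)=2^{i+1}-s$. Therefore
\begin{equation}\label{phi}
\sum_j\varphi_j(s)=s,\qquad\sum_j2^{-j}\varphi_j(s)=2\qquad(s>0),
\end{equation}
and $\sum_j|\varphi_j(s)-\varphi_j(s')|\le3|s-s'|$ for all real $s,s'$. Define
$$
\mu_{(u,t)}:=\sum_{j\in\Z}\pi^j_u\otimes\bigl(\varphi_j(s-t)\,ds\bigr).
$$

If $\varphi_j(s-t)>0$ for some $s<t+R$, then $2^j<R$, and so
$\pi^j_u(B_R(u))=1$. By (\ref{phi}),
$$\mu_{(u,t)}(B_R(u,t))=\int_0^Rs\,ds=R^2/2.$$
This is (\ref{doub}) with $D=4$.

The strip $W:=U\times(t-R,t+R)$ contains $B_R(u,t)$, and
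$$
|\mu_{(u,t)}-\mu_{(u',t)}|(W)\le2\sigma R\,d(u,u'),\qquad
|\mu_{(u',t)}-\mu_{(u',t')}|(W)\le6R\,|t-t'|.
$$
Adding these inequalities gives (\ref{cons}) with $C=4\sigma+12$. \qedbox

\begin{Lm}\label{l6}
Condition (c) implies that $U$ is $96\lambda^2$-decomposable. Condition (e)
implies the same for every finite subspace of $U$.
\end{Lm}

\noindent{\bf Proof.}
Assume (c). Given $R>0$, put $r:=R/(8\lambda)$ and $\rho:=4\lambda r$. Let $N$ be a
maximal subset of $U$ whose distinct points are at distance at least $r$. Let $X$
be $\ell_1(N)$ with the norm
$$
\|\xi\|_X:=\sup\Bigl\{\sum_{n\in N}\xi_ng(n):\ g:N\to[-\rho,\rho],\
L(g)\le1\Bigr\}.
$$
Every $g$ with $|g|\le r/2$ is admissible, so
$\frac r2|\xi|_1\le\|\xi\|_X\le\rho|\xi|_1$. In particular, $X$ is complete.

The map sending $n$ to the basis vector $e_n$ is $1$-Lipschitz. Let $w:U\to X$ be
a $\lambda$-Lipschitz extension of it. Each $u\in U$ is within distance $r$ of some
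$n(u)\in N$. Hence
$$
|w(u)-w(u')|_1\le\frac{2\lambda}r\,d(u,u'),\qquad
|w(u)|_1\le1+2\lambda\le3\lambda.
$$
Testing $w(u)-e_{n(u)}$ against $g_u(n):=(\rho-d(u,n))_+$ gives
$$
\sum_nw_n(u)g_u(n)\ge g_u(n(u))-\lambda r\ge\rho-(1+\lambda)r\ge\rho/2.
$$
Thus the functions $b_n(u):=|w_n(u)|\,g_u(n)/\rho$ satisfy $|b(u)|_1\ge1/2$ and
$$
|b(u)-b(u')|_1\le\Bigl(\frac{2\lambda}r+\frac{3\lambda}\rho\Bigr)d(u,u')
\le\frac{3\lambda}r\,d(u,u').
$$
By (\ref{norm}), the map $p:=b/|b|_1$ has Lipschitz constant at most
$12\lambda/r=96\lambda^2/R$. Also $\{p_n>0\}\subset B_\rho(n)$, and $2\rho=R$.

Under (e), choose $N$ inside the given finite subspace. Let $E$ be the scalar
simultaneous extension from $N$, and set $w_n:=E{\bf 1}_{\{n\}}$. Then
$\sum_nw_n(u)g(n)=(Eg)(u)$. So $w$ is again a $\lambda$-Lipschitz extension of
$n\mapsto e_n$, and the same proof applies. \qedbox

We recall the rounding procedure of Kleinberg and Tardos [KT]. Let $F$ be a finite
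space and let $p$ be as in Definition~\ref{d2}. Merging the functions $p_\omega$
that have the same support, we may assume that $\Omega$ is finite. Draw independent
uniform points $(\omega_k,t_k)\in\Omega\times[0,1]$, and give $u$ the label
$\omega_k$ for the first $k$ with $t_k<p_{\omega_k}(u)$. Two points $u,u'$ stop at
different $k$ with probability
$$
\frac{|p(u)-p(u')|_1}{\sum_\omega\max\{p_\omega(u),p_\omega(u')\}}
\le|p(u)-p(u')|_1.
$$
Grouping points by their labels, we obtain a random partition ${\cal P}$ of $F$
into sets of diameter at most $R$ such that
\begin{equation}\label{KT}
{\rm Prob}\,[{\cal P}(u)\ne{\cal P}(u')]\le\sigma\,d(u,u')/R.
\end{equation}
Here ${\cal P}(u)$ is the set of the partition that contains $u$.

\begin{Lm}\label{l7}
If $U$ is separable and all its finite subspaces are $\sigma$-decomposable, then
$U$ is $4\sigma$-decomposable.
\end{Lm}

\noindent{\bf Proof.}
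Let $u_1,u_2,\dots$ be dense in $U$, and fix $R>0$. Take a random partition
${\cal P}$ of $\{u_1,\dots,u_k\}$ as in (\ref{KT}). Let $p^k_j(u_i)$ be the
probability that $j$ is the least index with $u_j\in{\cal P}(u_i)$. Then
$p^k(u_i)$ is a probability vector supported in the finite set
$\{j\le i:d(u_i,u_j)\le R\}$, and $p^k$ is $2\sigma/R$-Lipschitz into $\ell_1$.

A diagonal subsequence converges at every $u_i$. Its limit extends by continuity
to a $2\sigma/R$-Lipschitz map $p$ from $U$ to the probability vectors in
$\ell_1$. If $p_j(u)>0$, then $d(u,u_j)\le R$. Thus $p$ satisfies
Definition~\ref{d2} with $2R$ and $4\sigma$ in place of $R$ and $\sigma$. \qedbox

This completes the proof of Theorem~\ref{t2}.

\begin{Rem}\label{pad}
{\rm For finite spaces the idea of Lemma~\ref{l3} has the following probabilistic
form. {\em If $F$ is finite and $\sigma$-decomposable, then for every $h>0$ it has
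a random partition into sets of diameter at most $9\sigma^2h$ such that each closed
ball of radius $h/2$ lies in a single set with probability at least $1/2$.}

Indeed, as in Lemma~\ref{l5} there are probability measures $\pi_u$, concentrated
within distance $\sigma h$ of $u$, with $\|\pi_u-\pi_{u'}\|\le1$ for
$d(u,u')\le h$. Take ${\cal P}$ as in (\ref{KT}) with $R=8\sigma^2h$, and call $u$
good if $\pi_u({\cal P}(u))>3/4$. The expectation of $1-\pi_u({\cal P}(u))$ is at
most $1/8$, so $u$ is good with probability at least $1/2$. Good points in
different sets of ${\cal P}$ satisfy $\|\pi_u-\pi_{u'}\|>1$, and hence
$d(u,u')>h$. The closed $h/2$-neighbourhoods of the good parts of the sets of
${\cal P}$ are therefore disjoint. Complete them to a partition by singletons.}
\end{Rem}

\section{Proof of Theorem \ref{t3}}

We begin with a reduction. It suffices to prove

\begin{Prop}\label{p2}
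Let $n=4^k$, $k\ge1$. There are a metric space $M$, a finite
$10\sqrt n$-decomposable subspace $M^o$, a subspace $X$ of $\ell_\infty^{2n^2}$,
and a $1$-Lipschitz map $f:M^o\to X$ such that every extension $F:M\to X$ of $f$
has $L(F)\ge(n-2)/3$.
\end{Prop}

Indeed, by Lemma~\ref{l5} this $M^o$ embeds in a space of pointwise homogeneous
type with $D=4$ and $C=40\sqrt n+12\le46\sqrt n$. For $t\ge92$ take the largest $k$
with $46\sqrt n\le t$; then $(n-2)/3\ge n/6\ge ct^2$. A scalar simultaneous
extension $E$ can be applied to each coordinate of $f$. By linearity the resulting
map takes values in $X$, and its Lipschitz constant is at most $\|E\|$. This gives
(ii). For $t<92$ a two-point space $M=M^o$ suffices.

The example starts from a badly complemented subspace defined by a Hadamard
matrix, a device going back to Sobczyk [So]. We shorten its metric so that good
partitions appear while the coordinate functions remain Lipschitz. The lower bound
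is then a smoothing and trace argument of the kind used in [JLS].

\heading{The space}

Let $H$ be an orthogonal $n^2\times n^2$ matrix with entries $\pm1/n$, for instance
the normalized Walsh matrix. Put
$$
M:=\R^{2n^2},\qquad\|y\|:=|y|_1/n,\qquad X:=\{(v,Hv):v\in\R^{n^2}\}.
$$
As a target space, $X$ carries the norm $|\cdot|_\infty$. Since
$|Hv|_\infty\le|v|_1/n$ and $|v|_\infty\le|Hv|_1/n$, we have
\begin{equation}\label{had}
|z|_\infty\le\|z\|,\qquad
|z|_2\le\sqrt{|z|_1|z|_\infty}\le\sqrt n\,\|z\|,\qquad z\in X.
\end{equation}

For $z\in X$ define
$$\rho(z):=\min\{\|z\|,\ \sqrt n+|z|_\infty\}.$$
By (\ref{had}), $|z|_\infty\le\rho(z)\le\|z\|$. The function $\rho$ is subadditive.
This is clear if both summands attain the minimum at the first term. If, say,
$\rho(z)=\sqrt n+|z|_\infty$, then
$\rho(z+z')\le\sqrt n+|z|_\infty+|z'|_\infty\le\rho(z)+\rho(z')$. Consequently
$$d(y,y'):=\inf_{z\in X}\{\rho(z)+\|y-y'-z\|\}$$
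is a metric on $M$. It equals $\rho(y-y')$ for $y,y'\in X$, and
\begin{equation}\label{dd}
\min\{\|y-y'\|,\sqrt n\}\le d(y,y')\le\|y-y'\|,\qquad y,y'\in M.
\end{equation}

Let $P:=\{z\in X:|z|_\infty\le n\}$. Let $M^o$ be a maximal subset of $P$ with
$\|z-z'\|\ge1$ for distinct $z,z'$. It is finite, and its nonzero $d$-distances lie
in $[1,3n]$. The inclusion $f:M^o\to X$ is $1$-Lipschitz.

\begin{Lm}\label{l8}
The space $(M^o,d)$ is $10\sqrt n$-decomposable.
\end{Lm}

\noindent{\bf Proof.}
For $R\ge3n$ use the single function $1$. For $R\le3\sqrt n$ use the indicators of
points; then $|p(z)-p(z')|_1\le2d(z,z')\le6\sqrt n\,d(z,z')/R$.

Let $3\sqrt n<R<3n$. For $j\in\Z$ put $\phi_j(s):=\cos\frac\pi2(s-j)$ if
$|s-j|<1$, and $\phi_j(s):=0$ otherwise. Then $\phi=(\phi_j)$ is a
$\pi/2$-Lipschitz map of $\R$ into the nonnegative unit vectors of $\ell_2(\Z)$.
For $\omega\in\Z^{2n^2}$ set
$$
\Phi_\omega(z):=\prod_i\phi_{\omega_i}(3z_i/R),\qquad p_\omega:=\Phi_\omega^2.
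$$
Then $\sum_\omega p_\omega=1$, and $\diam\{p_\omega>0\}\le\sqrt n+2R/3\le R$.

Apply the inequality $1-\prod_i\alpha_i\le\sum_i(1-\alpha_i)$ to the numbers
$\alpha_i:=\langle\phi(3z_i/R),\phi(3z'_i/R)\rangle\in[0,1]$. It gives
$$
|\Phi(z)-\Phi(z')|_2^2\le\sum_i|\phi(3z_i/R)-\phi(3z'_i/R)|_2^2
\le\Bigl(\frac{3\pi}{2R}\Bigr)^2|z-z'|_2^2.
$$
By the Cauchy--Schwarz inequality and (\ref{had}),
$$
|p(z)-p(z')|_1\le2\,|\Phi(z)-\Phi(z')|_2\le3\pi\sqrt n\,\|z-z'\|/R.
$$
If $d(z,z')=\|z-z'\|$, this is the required estimate. Otherwise
$d(z,z')\ge\sqrt n$, and since $R<3n$ we have
$|p(z)-p(z')|_1\le2\le6\sqrt n\,d(z,z')/R$. \qedbox

\heading{Lower bound}

\noindent{\bf Proof of Proposition \ref{p2}.}
Let $F:M\to X$ be a Lipschitz extension of $f$, and put $L:=L(F)$. By (\ref{dd}),
\begin{equation}\label{FL}
|F(y)-F(y')|_\infty\le L\,\|y-y'\|,\qquad y,y'\in M.
\end{equation}
Every $z\in P$ is within $\|\cdot\|$-distance $1$ of $M^o$. So (\ref{had}) and
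(\ref{FL}) give $|F(z)-z|_\infty\le L+1$ on $P$. Convolving $F$ with a smooth
probability density of small support in $\R^{2n^2}$, we obtain a smooth map
$\widetilde F:\R^{2n^2}\to X$ that satisfies (\ref{FL}) and
\begin{equation}\label{near}
|\widetilde F(z)-z|_\infty\le L+2,\qquad z\in P.
\end{equation}

Let $A$ be the differential of $\widetilde F$ at some point. By (\ref{FL}), each
of its $2n^2$ diagonal entries is at most $L/n$. The range of $A$ lies in $X$, so
$$\tr(A|_X)=\tr A\le2nL.$$
Hence the vector field $V(z):=z-\widetilde F(z)$ on the $n^2$-dimensional Euclidean
space $X$ satisfies
$${\rm div}\,V\ge n^2-2nL.$$

On the other hand, (\ref{near}) says that $V(z)\in\frac{L+2}nP$ for $z\in P$. Let
$\nu(z)$ be the outer unit normal to the polytope $P$ in $X$. By convexity,
$\langle z',\nu(z)\rangle\le\langle z,\nu(z)\rangle$ for all $z'\in P$. The
divergence theorem now yields
$$
\int_P{\rm div}\,V=\int_{\partial P}\langle V,\nu\rangle
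\le\frac{L+2}n\int_{\partial P}\langle z,\nu\rangle
=\frac{L+2}n\,n^2\,{\rm vol}(P).
$$
Therefore $n^2-2nL\le n(L+2)$, that is, $L\ge(n-2)/3$. Together with
Lemma~\ref{l8} this proves the proposition and Theorem~\ref{t3}. \qedbox

\end{document}
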